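\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bx}{box}
\newcommand{\BCR}{\mathrm{BCR}}
\newcommand{\TBV}{\mathrm{TBV}}
\newcommand{\hd}{\mathrm{H}}
\newcommand{\tl}{\mathrm{T}}

\title{\MakeUppercase{Space-filling curves with box-to-curve ratio below four}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An R-tree that is packed along a space-filling curve works well if the sections of the curve have small bounding boxes. Bos and Haverkort constructed, in any dimension $d$, curves whose sections have bounding boxes of at most 4 times their own volume. They proved that 4 is asymptotically optimal for curves based on subdividing cubes into $2^d$ subcubes, and asked whether this lower bound extends to other curves. We show that it does not: we describe measure-preserving curves with ratio at most $3.1$ for every $d\ge3$, and at most $2.88$ for $d=3$. If sections may overlap in an arbitrarily small total volume $\varepsilon$, we reduce the ratio to $2+\varepsilon$. In this setting the constant 2 is asymptotically optimal, by a lower bound that applies to every continuous mapping of the interval onto the cube.
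\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Space-filling curves and bounding boxes}

Kamel and Faloutsos~\cite{KF} build an R-tree by sorting the data points along a space-filling curve and cutting the sorted list into blocks. A query has to read each block whose bounding box it meets. One therefore looks for curves whose sections fill a large part of their bounding boxes.

Following Haverkort and Van Walderveen~\cite{HW}, we measure this by the worst-case ratio between the volume of a section's bounding box and the volume of the section: the \emph{box-to-curve ratio} (BCR). For Peano's curve~\cite{Peano} in the plane they computed the value $2.00$, and they proved a lower bound of 2 for planar curves based on regular grids. In three dimensions the best value reported is $2.89$, for a curve by Haverkort~\cite{H3D}.

For general $d$, the best result we know of is due to Bos and Haverkort~\cite{BH}. Their hyperorthogonal well-folded Hilbert curves have BCR at most 4. They also show that any curve that recursively traverses the $2^d$ subcubes of a cube one by one has BCR at least $4-16/(2^d+3)$. Their paper closes with several questions, among them whether curves of other kinds can do better, or whether 4 is an asymptotic lower bound for these as well.

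\subsection{Our results}

A \emph{space-filling curve} is a continuous surjection $f:[0,1]\to[0,1]^d$, and a \emph{section} is the image $f(J)$ of a closed interval $J$. By $\BCR(f)$ we denote the smallest $C$ such that $\vol\bx f(J)\le C\vol f(J)$ for all $J$. Our first result answers the question above.

\begin{theorem}\label{thm:exact}
For every $d\ge3$ there is a space-filling curve $f$ with $\BCR(f)\le3.1$ such that $\vol f(J)$ equals the length of $J$ for every interval $J$. For $d=3$ there is such a curve with $\BCR(f)\le2.88$.
\end{theorem}

To say how far the ratio can be reduced, we define the \emph{multiplicity} and the \emph{total box volume} of $f$ by
\[
M(f)=\sup\sum_k\vol f(J_k),\qquad \TBV(f)=\sup\sum_k\vol\bx f(J_k),
\]
with suprema over all subdivisions of $[0,1]$ into finitely many intervals $J_k$. Thus $M(f)-1$ is the total volume in which sections overlap, counted with multiplicity. The curves of~\cite{BH} and of Theorem~\ref{thm:exact} have $M(f)=1$. We always have $\TBV(f)\le M(f)\cdot\BCR(f)$.

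The total box volume was introduced for $d=2$ in~\cite{HW}, where it is shown to equal the BCR for uniform scanning orders. It has a direct meaning for R-trees, whether or not sections overlap. If we sort any set of points by the time at which $f$ first visits them, and cut the list into blocks in any way, then the bounding boxes have total volume at most $\TBV(f)$.

\begin{theorem}\label{thm:two}
For every $d\ge2$ and $\varepsilon>0$ there is a space-filling curve $f$ with $\BCR(f)\le2+\varepsilon$ and $M(f)\le1+\varepsilon$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For $d\ge2$, every space-filling curve has $M(f)\cdot\BCR(f)\ge\TBV(f)\ge2-2d/2^d$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
For $d\ge2$, the infimum of $\TBV(f)$ over all $d$-dimensional space-filling curves lies between $2-2d/2^d$ and $2$. The same holds for the infimum of $M(f)\cdot\BCR(f)$.
\end{corollary}

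We do not determine the optimal BCR under the exact condition $M(f)=1$. There our bounds are $2-2d/2^d$ and $3.1$.

Section~\ref{sec:slab} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:sweep}, which is independent of it, proves Theorem~\ref{thm:two}. In Section~\ref{sec:eval} we compare the results with earlier curves, prove Theorem~\ref{thm:lower}, and list open questions.

\subsection{Nomenclature and notation}

\paragraph{Boxes and widths} The \emph{axes} are $1,\dots,d$. A \emph{box} is a product of closed intervals, whose endpoints are its \emph{bounds}. The smallest box containing $X$ is $\bx X$. The \emph{width} of $X$ along an axis is that of $\bx X$.

\paragraph{Tight sets} We write $\vol$ for Lebesgue measure, and call $(d-1)$-dimensional measure \emph{area}. A set $X$ is \emph{$C$-tight} if $\vol\bx X\le C\vol X$. This property does not change when the axes are scaled independently.

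\section{Curves from crossed slabs}\label{sec:slab}

The factor 4 in~\cite{BH} arises when a section crosses a cutting plane at each of its ends, and each time doubles its bounding box while gaining hardly any volume. To prevent this we will, wherever the curve crosses a cutting plane, soon cut parallel to that plane again. The curve then has to cover a substantial volume to get away from the plane. The difficulty is that, for continuity, we must still cut along all $d$ axes everywhere.

\subsection{Definition}

We use $n=5$ and $(a_1,\dots,a_5)=(.37,.26,.14,.10,.13)$ for general $d\ge3$. For the better bound when $d=3$ we use $n=3$ and $(a_1,a_2,a_3)=(.44,.33,.23)$.

A \emph{node} is a box together with an axis and two opposite corners, its \emph{head} and its \emph{tail}. The root, on level 0, is the unit cube with axis 1 and its head at the origin. A node $N$ is cut, perpendicular to its axis, into \emph{children} $N_1,\dots,N_n$. These are numbered from the head, and $N_p$ takes a fraction $a_p$ of $N$. The head of $N_1$ is that of $N$. The children $N_p$ and $N_{p+1}$ have a common tail if $p$ is odd, and a common head if $p$ is even. Since $n$ is odd, the tail of $N_n$ is that of $N$. To traverse $N$ from head to tail, we traverse $N_1$ from head to tail, $N_2$ from tail to head, and so on. This is Peano's serpentine pattern~\cite{Peano} with unequal slabs.

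We say that $N_p$ and $N_{p+1}$ meet in a \emph{tail junction} or a \emph{head junction}, respectively. The axis of the junction is the axis of $N$. For a given junction, let $P^1$ and $Q^1$ be these two children, in either order. Let $P^{m+1}$ and $Q^{m+1}$ be the children of $P^m$ and $Q^m$ that contain the common head or tail. These are first children at a head junction and last children at a tail junction.

We assign axes level by level, by the following rules.
\begin{enumerate}
\item[(A1)] $N_2$ gets the same axis as $N_1$. If $n=5$, then $N_3$ and $N_4$ get a common fresh axis.
\item[(A2)] A head junction is \emph{crossed} if $P^1$ and $Q^1$ have different axes. In that case $P^2$ gets the axis of $Q^1$, and $Q^2$ gets the axis of $P^1$. At other head junctions, $P^2$ and $Q^2$ get a common fresh axis.
\item[(A3)] Starting with $m=2$ at a tail junction and with $m=3$ at a head junction, the pairs $P^m,Q^m$ alternately get the axis of the junction and a common fresh axis, in this order.
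\item[(A4)] Nodes below the root that contain its head or its tail get a fresh axis.
\end{enumerate}
A \emph{fresh} axis must differ from the parent's axis, and in (A2) also from the axis of the junction, which is the grandparent's axis. On level $l$ we choose the \emph{target} $1+(\lfloor l/10\rfloor\bmod d)$ if this is allowed, and otherwise the smallest allowed axis. The exchange of two axes in (A2) is akin to the exchanges between consecutive subcubes of hyperorthogonal curves~\cite{BH}.

Rule (A1) deals with the inner children. Each first or last child either falls under (A4), or is a node $P^m$ or $Q^m$ with $m\ge2$ of exactly one junction. So each node gets exactly one axis. By induction on the level, no node has the axis of its parent. Note that at a tail junction $P^1$ and $Q^1$ have the same axis.

\begin{lemma}\label{lem:axes}
On any path down from the root, each block of ten levels $10b,\dots,10b+9$ contains a node whose axis is the target $z$ of these levels.
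\end{lemma}
\begin{proof}
Suppose not. Then none of the last eight of the ten nodes has received a fresh axis. Write down the child numbers of these eight nodes. By (A1) they lie in $\{1,2,n\}$. By (A3) and (A4) they contain neither $1,1,1$ nor $n,n$ as consecutive terms. Hence some $p\in\{2,n\}$ is followed by some $q\in\{1,2\}$. Let $N$, $P^1=N_p$ and $(N_p)_q$ be the corresponding nodes, and consider the junction at the head of $P^1$. By (A1), $(N_p)_q$ has the same axis as $P^2$.

If $n=d=3$, then by (A2) the nodes $N,P^1,P^2$ have three different axes, so one of these is $z$. If $n=5$, then $Q^1$ is $N_3$ or $N_4$, which has axis $z$ because $N$ does not. The junction is then crossed, and $P^2$ has axis $z$. Both cases give a contradiction.
\end{proof}

So the diameters of the nodes tend to zero uniformly with the level. Give each node a parameter interval whose length is its volume, in the order of traversal. Consecutive nodes on a level share a point. Therefore nested intervals and nested nodes define a continuous mapping $f$, which takes the interval of each node onto that node. As the nodes on a level have disjoint interiors, $\vol f(J)$ is the length of $J$.

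\subsection{The width of an initial piece}

Let $E\in\{\hd,\tl\}$ stand for head or tail. An \emph{$E$-piece} of a node $N$ is the union of the first few (possibly zero) descendants of $N$ on some level, in the order of traversal from the end $E$. A piece is \emph{long} if it contains the entire child of $N$ at that end. This child takes a fraction $\phi_E$ of $N$, where $\phi_\hd=a_1$ and $\phi_\tl=a_n$.

The \emph{shape} of a piece along an axis is the pair $(s,g)$ of its volume and its width along that axis, both relative to those of $N$. A set $L$ of pairs \emph{dominates} $(s,g)$ if some convex combination $(s^*,g^*)$ of $L$ has $s^*\le s$ and $g^*\ge g$. We use the following constants, and we put $K_E=\{(0,\phi_E),(\pi_E,1)\}$.

\begin{center}\small
\begin{tabular}{l|l|l}
 & $n=5$ & $n=3$\\\hline
$C$ & $3.1$ & $2.88$\\
$\gamma_\hd,\ \gamma_\tl$ & $.885,\ .661$ & $.805,\ .622$\\
$\pi_\hd,\ \pi_\tl$ & $.121,\ .085$ & $.155,\ .143$\\
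$r_\hd,\ r_\tl$ & $13/7,\ 37/26$ & $33/23,\ 4/3$\\
$L_\hd$ & $(.37,.404),(.392,.63),(.885,1)$ & $(.44,.516),(.487,.77),(.805,1)$\\
$L_\tl$ & $(.13,.167),(.142,.23),(.401,.63),(.661,1)$ & $(.23,.376),(.281,.56),(.622,1)$
\end{tabular}
\end{center}
Observe that $\pi_\hd\le\phi_\hd^2\gamma_\hd$ and $\pi_\tl\le\phi_\tl\gamma_\tl$. The volumes of two children that meet in an $E$-junction differ by a factor at most $r_E$.

\begin{lemma}\label{lem:shape}
Let $X$ be an $E$-piece of a node $N$.
\begin{enumerate}
\item[(a)] Its shape along the axis of $N$ is dominated by $\{(0,\phi_E),(\gamma_E,1)\}$.
\item[(b)] If $X$ is long, this shape is dominated by $L_E$.
\item[(c)] If $N$ is a node $Q^m$ of an $E$-junction with axis $i$, and $N$ does not have axis $i$, then the shape of $X$ along $i$ is dominated by $K_E$.
\end{enumerate}
\end{lemma}
\begin{proof}
All claims hold if $X$ is empty or equals $N$. We use induction on the number of levels between $N$ and the nodes that make up $X$.

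(c) Let $Q^{m+e}$ be the first node after $Q^m$ with axis $i$. By (A3), $e=1$ at a tail junction and $e\le2$ at a head junction. This node has the same width along $i$ as $Q^m$, and $\phi_E^e$ times its volume. The piece of it that belongs to $X$ has the same width along $i$ as $X$. Now apply (a) to that piece.

(b) The piece consists of complete children, of total relative volume $\sigma$, and an $F$-piece of the next child $N_p$, which is entered through an $F$-junction. By (c), its shape is dominated by
\[
\{(\sigma,\ \sigma+a_p\phi_F),\ (\sigma+a_p\pi_F,\ \sigma+a_p)\}.
\]
We list these pairs for all $p$, rounding volumes down and widths up. We get the members of $L_E$ and the following pairs:
\begin{center}
\begin{tabular}{ll}
$n=5$, head: & $(.63,.682),(.646,.77),(.77,.783),(.778,.87),(.87,.919)$;\\
$n=5$, tail: & $(.23,.249),(.241,.37),(.37,.467),(.63,.679)$;\\
$n=3$, head: & $(.77,.872)$;\\
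$n=3$, tail: & $(.56,.662)$.
\end{tabular}
\end{center}
Each of these lies below the polygonal line through $L_E$.

(a) A piece that is not long has relative width at most $\phi_E$. For long pieces we use (b), since the points of $L_E$ lie on or below the segment from $(0,\phi_E)$ to $(\gamma_E,1)$.
\end{proof}

\begin{lemma}\label{lem:numbers}
If $L_E$ dominates $(s,g)$, $K_E$ dominates $(s',g')$, and $0\le r\le r_E$, then
\begin{align}
g(1+rg')&\le C(s+rs'),\label{eq:U}\\
g+r\phi_Eg'&\le C(s+r\phi_Es').\label{eq:S}
\end{align}
If $L_\hd$ dominates both shapes and $1/r_\hd\le r\le r_\hd$, then
\begin{equation}
gg'(1+r)\le C\phi_\hd(s+rs').\label{eq:X}
\end{equation}
\end{lemma}
\begin{proof}
The left sides increase with the widths, and the right sides with the volumes. Each inequality is affine in $(s,g)$, in $(s',g')$ and in $r$ separately. So it suffices to check the members of the dominating sets and the extreme values of $r$. For $r=0$ we use that $g\le2s$ on $L_E$. In \eqref{eq:X} the two extreme values of $r$ are equivalent by symmetry. For $r=r_E$, direct evaluation gives the following smallest admissible values of $C$, rounded up.
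\begin{center}
\begin{tabular}{l|ccccc}
 & \eqref{eq:U}, head & \eqref{eq:U}, tail & \eqref{eq:S}, head & \eqref{eq:S}, tail & \eqref{eq:X}\\\hline
$n=5$ & 2.92 & 3.099 & 2.78 & 2.64 & 3.06\\
$n=3$ & 2.65 & 2.872 & 2.40 & 2.67 & 2.84
\end{tabular}
\end{center}
All of them are below our values of $C$.
\end{proof}

\subsection{Box-to-curve ratio $\le3.1$}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By continuity it suffices to prove $C$-tightness for sections that consist of consecutive nodes of one level. Let $N$ be the smallest node containing such a section, and let $i$ be its axis. For some $p<q$, the section consists of a non-empty piece $X$ of $N_p$, the children between $N_p$ and $N_q$, and a non-empty piece $Y$ of $N_q$.

\emph{Case A: $q\ge p+2$.} Let $\sigma=a_{p+1}+\dots+a_{q-1}$. By Lemma~\ref{lem:shape}(c), the shapes $(s,g)$ of $X$ and $Y$ along $i$ both satisfy $g-Cs\le\max_E\max(\phi_E,1-C\pi_E)\le\frac34$. Relative to $N$, the box volume minus $C$ times the section's volume is therefore at most $\frac34(a_p+a_q)-(C-1)\sigma$. This is negative, because $a_p+a_q\le2.7\sigma$ for $n=5$ and $a_p+a_q\le2.1\sigma$ for $n=3$.

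In the other cases $X$ and $Y$ meet in an $E$-junction. Let $m$ be the largest index with $X\subseteq P^m$ and $Y\subseteq Q^m$. By symmetry, assume that $X$ is long in $P^m$. Let $r$ be the width of $Q^m$ along $i$ divided by that of $P^m$. Both sides are cut along $i$ at the same steps, so $r$ does not depend on $m$, and $1/r_E\le r\le r_E$.

\emph{Case B: the junction is not crossed, or $m\ge3$.} Now $P^m$ and $Q^m$ share a complete facet and have the same axis $k$. Scale $P^m$ to a unit cube, and let $(s,g)$ be the shape of $X$ along $k$.
\begin{itemize}
\item[B1:] $k\ne i$. If $Y$ is wider than $X$ along $k$, then $Y$ is long too, and we exchange the two sides. Let $(s',g')$ be the shape of $Y$ along $i$. The box has volume at most $g(1+rg')$ and the section has volume $s+rs'$. Lemma~\ref{lem:shape}(b,c) and \eqref{eq:U} apply.
\item[B2:] $k=i$. If $Y$ is long, with shape $(s',g')$ along $i$, the box has volume at most $g+rg'\le2(s+rs')$. Otherwise $Y$ is a piece of $Q^{m+1}$, whose axis is not $i$. If $(s',g')$ is its shape along $i$ in that node, the box has volume at most $g+r\phi_Eg'$ and the section has volume $s+r\phi_Es'$. So \eqref{eq:S} applies.
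\end{itemize}

\emph{Case C: the junction is crossed and $m\le2$.} Scale $P^1$ to a unit cube, and let $k$ and $k'$ be the axes of $P^1$ and $Q^1$. Then $P^2$ has axis $k'$ and width $\phi_\hd$ along $k$, while $Q^2$ has axis $k$ and width $\phi_\hd$ along $k'$.
\begin{itemize}
\item[C1:] $m=2$. Let $(s,g)$ be the shape of $X$ along $k'$ in $P^2$. If $Y$ is long in $Q^2$, with shape $(s',g')$ along $k$, then $g,g'\ge\phi_\hd$. The box has volume at most $gg'(1+r)$ and the section has volume $\phi_\hd(s+rs')$, so \eqref{eq:X} applies. Otherwise $Y\subseteq Q^3$. If $(s',g')$ is the shape of $Y$ along $i$ in $Q^2$, the box has volume at most $\phi_\hd g(1+rg')$, and \eqref{eq:U} applies.
\item[C2:] $m=1$. If $Y$ is long in $Q^1$, the ratio is at most $1/\phi_\hd<C$. So let $Y\subseteq Q^2$. If $Y$ is not wider than $X$ along $k$, then \eqref{eq:U} applies as in B1. Otherwise $Y$ is long in $Q^2$, and $X\cup Y$ has the same bounding box as its subset $P^2\cup Y$. This subset is $C$-tight by C1.\qedhere
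\end{itemize}
\end{proof}

\section{Curves from folded sweeps}\label{sec:sweep}

A box that is swept by a moving cross-section has ideal sections, each of which is a box itself. We will imitate such a sweep by a serpentine of very thin rows, which is in turn composed of sweeps. If its corners are mitred, the serpentine has ratio 2. Because the rows are thin, only one level of the recursion matters for any given section.

Fix $d\ge2$ and $0<\eta<1$, and put $\kappa=\eta/d$. In this section, constants in $O(\cdot)$ depend only on $d$, and $\theta>0$ is sufficiently small in terms of $d$ and $\eta$. Two boxes are \emph{$\theta$-close} if, along each axis, their corresponding bounds differ by at most $\theta$ times the smaller of their widths.

\subsection{Sweeps and elbows}

\begin{definition}
A \emph{sweep} with axis $i$ is a continuous family of boxes $S(t)$, $0\le t\le\ell$, called \emph{slices}, with the following properties.
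\begin{itemize}
\item $S(t)$ lies in the hyperplane $x_i=y(t)$, where $y$ is piecewise linear with slopes $\pm1$ and has finitely many \emph{turning points}.
\item $S(0)$ and $S(\ell)$ are single points, the \emph{tips}. All other slices have positive area.
\end{itemize}
The \emph{parts} of $S$ are the sets $S[s,t]=\bigcup_{s\le u\le t}S(u)$. We write $\bx S$ for $\bx S[0,\ell]$. The \emph{weight} $w(S)$ is the integral over $t$ of the area of $S(t)$. The sweep is \emph{tight} if all its parts are $(2+2\eta)$-tight.
\end{definition}

The \emph{profile} of a slice or another box is its projection along $i$. We use the words part and weight also for other sequences of slices.

For two different axes $i,j$ and $u,v\in[0,1]$, let $B(u,v)$ be the slice
\[
x_i=u,\qquad 0\le x_j\le v,\qquad 0\le x_k\le\min(1,v/\theta)^\kappa\quad(k\ne i,j).
\]
The \emph{$(i,j)$-horn} runs through the following slices, in three phases:
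\begin{enumerate}
\item $B(u,u)$, with $u$ going from $0$ to $\theta$;
\item $B(u,\theta)$, with $u$ going from $\theta$ to $0$ and back to $\theta$;
\item $B(u,u)$, with $u$ going from $\theta$ to $1$.
\end{enumerate}
It starts at the origin and ends with the facet $x_i=1$ of the unit cube, its \emph{mouth}. The first phase lets the horn grow out of a single point, and the second covers what the first has missed. An \emph{elbow} is the $(i,j)$-horn in reverse, followed by the $(j,i)$-horn. We call the origin its tip.

\begin{lemma}\label{lem:elbow}
An elbow covers the unit cube, has weight at most $1+4\theta^2$, and all its parts are $(2+\eta)$-tight.
\end{lemma}
\begin{proof}
Points with $\max(x_i,x_j)\le\theta$ are covered in a second phase, and all others in a third phase. Each horn has weight at most $\frac12+2\theta^2$.

Let $A(v)$ be the area of $B(u,v)$. Since $(d-2)\kappa\le\eta$, the function $A(v)/v^{1+\eta}$ is non-increasing. Along a horn, $v$ never decreases and $v\ge u$. Consider a part of a horn in which $u$ ranges over $[p,q]$, with $p<q$. If it lies within the second phase, it is a box. Otherwise its last value of $v$ is $q$, so its bounding box has volume $(q-p)A(q)$. Its own volume is at least
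\begin{equation}\label{eq:int}
\int_p^qA(u)\,du\ \ge\ A(q)\int_p^q(u/q)^{1+\eta}\,du\ \ge\ \frac{(q-p)A(q)}{2+\eta}.
\end{equation}
The last step holds because the mean of an increasing function on $[p,q]$ is at least its mean on $[0,q]$.

Any other part of the elbow is the union of initial parts of the two horns. Each of these has a bounding box of the form $[0,v]^2\times[0,\min(1,v/\theta)^\kappa]^{d-2}$. Such boxes are nested, so the union has the same bounding box as one of the two parts.
\end{proof}

\begin{lemma}\label{lem:start}
There is a tight sweep of weight at most $1+\eta$ whose union is the unit cube.
\end{lemma}
\begin{proof}
Put $\delta=\eta/4$, and let $G(u,v)$ be the slice with $x_1=u$ and $0\le x_k\le(v/\delta)^\kappa$ for $k\ge2$. First take $G(u,u)$ with $u$ going from $0$ to $\delta$. Then take $G(u,\delta)$ with $u$ going from $\delta$ to $0$, to $1$, and to $1-\delta$. Finally take $G(u,1-u)$ with $u$ going from $1-\delta$ to $1$. The weight is at most $1+4\delta$.

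A part that contains the middle phase or lies within it is a box. For any other part we may assume, by symmetry, that it starts in the first phase. Then the argument of \eqref{eq:int} applies with $A(u)=\min(1,u/\delta)^{(d-1)\kappa}$.
\end{proof}

\subsection{Folding a sweep}

\begin{lemma}\label{lem:rows}
For any sweep there is an increasing sequence $(t_k)_{k\in\mathbb Z}$, with limits $0$ and $\ell$, such that:
\begin{itemize}
\item consecutive steps $t_{k+1}-t_k$ differ by a factor $1+O(\theta)$;
\item within a step, the profiles of any two slices are $\theta$-close;
\item all turning points are among the $t_k$, at least $1/\theta$ steps apart.
\end{itemize}
\end{lemma}
\begin{proof}
For $0<t<\ell$, let $\rho(t)$ be the largest $\rho\le\frac12\min(t,\ell-t)$ such that any two profiles on $[t-\rho,t+\rho]$ are $\theta$-close. This function is positive and 1-Lipschitz. Choose $0<p<q<\ell$ such that all turning points lie in $(p,q)$. They cut $[p,q]$ into finitely many gaps. Let $h>0$ be at most $\theta$ times the length of each gap, and at most $\theta\rho(t)$ on $[p,q]$. Divide each gap into equal steps of length between $h/(1+\theta)$ and $h$. From $q$ upwards and from $p$ downwards, take steps of length $\min(h,\theta\rho(t))$, where $t$ is the current point. This length is positive and $\theta$-Lipschitz in $t$, which gives the remaining claims.
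\end{proof}

Let $S$ be a sweep with axis $i$, and let $j\ne i$. We \emph{fold $S$ along $j$} in three steps.

\paragraph{Cells} The \emph{rows} are the boxes $R_k=\bx S[t_k,t_{k+1}]$. Halve each row, perpendicular to axis $j$, into two \emph{cells}. Order the cells row by row, with the low half first if $k$ is even and the high half first if $k$ is odd.

\paragraph{Elbows} Place a scaled and reflected elbow, or its reverse, in each cell. In the first cell of $R_k$ it leads from the facet in $x_i=y(t_k)$ to the facet between the two cells. In the second cell it leads from there to the facet in $x_i=y(t_{k+1})$.

\paragraph{Widening} Between two consecutive rows, the two mouths lie in one hyperplane and have $O(\theta)$-close profiles. Replace both by their common bounding box. In each of the two horns, for $\frac12\le u\le1$, move each bound of the slice at $u$ outwards by $2u-1$ times the displacement of the corresponding bound of the mouth. These slices have at least half the widths of the mouth, so each grows by a fraction $O(\theta)$ of its own widths. Hence widening increases weights, and the box volumes of all parts, by at most a factor $1+O(\theta)$.

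\medskip
The resulting continuous sequence of slices is the \emph{chain} of $S$. Between the tips of consecutive elbows it consists of two horns joined at their mouths. These form a sweep, with axis $j$ within a row and axis $i$ between two rows. We call these sweeps the \emph{children} of $S$. Put $b=\lceil\theta^{-1/2}\rceil$.

\begin{lemma}\label{lem:fold}
\leavevmode
\begin{enumerate}
\item[(a)] The children cover all rows. Each child lies in the bounding box of its one or two rows.
\item[(b)] The total weight of the children, and the volume of the union of their bounding boxes, are both at most $(1+O(\theta))\,w(S)$.
\item[(c)] Adding up to two rows at either end of a finite or infinite sequence of at least $b$ consecutive rows changes its bounding box into an $O(\sqrt\theta)$-close one.
\item[(d)] Along $i$, each child has at most $2/3$ of the width of $S$. For children with axis $i$ the same holds along $j$.
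\end{enumerate}
\end{lemma}
\begin{proof}
Claim (a) follows from Lemma~\ref{lem:elbow} and the construction. The profile of a row is $O(\theta)$-close to the profiles of the slices of $S$ in it, and to those of the neighbouring rows. So $\sum_k\vol R_k\le(1+O(\theta))w(S)$, and the bounding box of two consecutive rows is covered by $O(\theta)$-close enlargements of them. With Lemma~\ref{lem:elbow} this gives (b).

Any $b+2$ consecutive rows have equal widths along $i$, up to a factor $1+O(\sqrt\theta)$, and there is at most one turning point between them. Thus, along $i$, any $b$ consecutive rows together are $\Omega(b)$ times as wide as each of them and each of the next two. This gives (c) and the first half of (d). Finally, along $j$, a child with axis $i$ has at most $\frac12+O(\theta)$ times the width of either of its rows.
\end{proof}

\begin{lemma}\label{lem:chain}
If $S$ is tight, then its children are tight and all parts of its chain are $(2+3\eta)$-tight.
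\end{lemma}
\begin{proof}
First consider a part that runs through more than $b+2$ rows, and let $R_p,\dots,R_{q-1}$ be the rows that it traverses completely. It contains $S[t_p,t_q]$ and lies in $\bx S[t_{p-2},t_{q+2}]$. By Lemma~\ref{lem:fold}(c) its ratio is at most $(2+2\eta)(1+O(\sqrt\theta))\le2+3\eta$.

We now show that any part that runs through at most $b+2$ rows has ratio at most $(2+\eta)(1+O(\sqrt\theta))\le2+2\eta$. This includes all parts of children. We may disregard the widening. The rows involved have $O(\sqrt\theta)$-close profiles, and their widths along $i$ agree up to a factor $1+O(\sqrt\theta)$. At the cost of such a factor, we may therefore calculate volumes and box volumes as if all cells were unit cubes in a strip that is two cells wide.

Suppose that the part does not pass a turning point of $S$. If it lies in one elbow, Lemma~\ref{lem:elbow} applies. Otherwise it consists of a final part of an elbow, $m\ge0$ complete elbows, and an initial part of an elbow. Each of the two outer parts contains a mouth, so its bounding box is a slab of its cell, adjacent to that mouth. Let $u,v\in[0,1]$ be the volumes of these slabs. The cells have disjoint interiors, so by Lemma~\ref{lem:elbow} the part has volume at least
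\[
m+\frac{u+v}{2+\eta}\ \ge\ \frac{2m+u+v}{2+\eta}.
\]
The following table bounds the volume of its bounding box. The last two lines use that $m+2$ consecutive cells meet at most $\lfloor m/2\rfloor+2$ rows.
\begin{center}
\begin{tabular}{l|l}
case & box volume at most\\\hline
$m=0$ & $u+v$\\
$m=1$ & $(1+u)(1+v)$\\
$m=2$, complete cells in the same row & $2(1+u+v)$\\
$m=2$, complete cells in different rows & $4$\\
$m=3$ & $6$\\
$m\ge4$ & $m+4$
\end{tabular}
\end{center}
Each entry is at most $2m+u+v$, as required.

If the part passes a turning point, split it there. Read from the turning point, the two halves run through the same cells of the strip in the same order. So one half has a bounding box that contains the other, and we apply the previous case to that half.
\end{proof}

\subsection{Box-to-curve ratio $\le2+\varepsilon$}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Generation 0 is the sweep of Lemma~\ref{lem:start}. We obtain generation $\nu+1$ by folding each sweep of generation $\nu$, using the parameter $\theta_\nu=2^{-\nu}\theta$. For a sweep with axis $i$ we choose $j\ne i$ such that $1+(\nu\bmod d)\in\{i,j\}$. All sweeps are tight by Lemma~\ref{lem:chain}, and the bounding box of each lies in that of its parent. By Lemma~\ref{lem:fold}(d), the widths along both $i$ and $j$ shrink by a factor $2/3$ within two generations. So the diameters tend to zero uniformly.

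\emph{The curve.} Give the first sweep the interval $[0,1]$. If $S$ has the interval $I_S$, divide the interior of $I_S$ into a two-way infinite sequence of closed intervals, each at most half as long. Give these to the children of $S$ in order. Let $f$ map the endpoints of each $I_S$ to the tips of $S$. Any other $t$ lies in the interior of one interval $I_S$ of each generation, and we let $f(t)$ be the common point of the corresponding boxes. Thus $f(I_S)$ is covered by the tips of $S$ and the bounding boxes of its children, and $f(I_S)\subseteq\bx S$.

At points of the second kind, $f$ is continuous because the diameters tend to zero. At an endpoint of $I_S$, it is continuous from within $I_S$ because the rows of $S$ converge to the tip. Each endpoint other than 0 and 1 has such an interval on both sides, so $f$ is continuous.

By Lemma~\ref{lem:fold}(a), each point of $S[0,\ell]$ is a tip of $S$ or of a descendant, or lies in descendants of all generations. Since $f(I_S)$ is compact, we get
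\begin{equation}\label{eq:sandwich}
S[0,\ell]\subseteq f(I_S)\subseteq\bx S.
\end{equation}
In particular, $f$ maps $[0,1]$ onto the unit cube.

\emph{Multiplicity.} By Lemma~\ref{lem:fold}(b), each generation has total weight at most $(1+\eta)\prod_\nu(1+O(\theta_\nu))$, and $\vol f(I_S)\le(1+O(\theta))w(S)$. So the volumes $\vol f(I_S)$ of one generation sum to at most $1+2\eta$. Consider a subdivision $J_1,\dots,J_K$ of $[0,1]$. Each $J_k$ is covered by the intervals of generation $\nu$ that it contains, at most two further ones, and a countable set. Hence
\[
\sum_k\vol f(J_k)\le1+2\eta+2K\max_S\vol\bx S,
\]
with the maximum over generation $\nu$. Letting $\nu\to\infty$ gives $M(f)\le1+2\eta$.

\emph{Box-to-curve ratio.} Let $J=[s,t]$ with $s<t$. By continuity we may shrink $J$ slightly, and assume that neither $s$ nor $t$ is an endpoint of any $I_S$. Let $S$ be the sweep of highest generation with $J\subseteq I_S$. Then $s\in I_P$ and $t\in I_Q$ for two different children $P,Q$ of $S$.

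Suppose that the child of $Q$ whose interval contains $t$ starts in row $k$ of $Q$. The earlier children of $Q$ cover all earlier rows. So by \eqref{eq:sandwich} and Lemma~\ref{lem:fold}(a),
\[
Q[0,t_k]\subseteq f(J\cap I_Q)\subseteq\bx Q[0,t_{k+2}].
\]
By Lemma~\ref{lem:fold}(c), the box on the right is $O(\sqrt\theta)$-close to $\bx Q[0,t_k]$. In the same way, $f(J\cap I_P)$ contains a final part of $P$ whose bounding box is $O(\sqrt\theta)$-close to its own. These two parts and the children between $P$ and $Q$ form a part $X$ of the chain of $S$. Applying \eqref{eq:sandwich} to those children, we find $X\subseteq f(J)$ and $\vol\bx f(J)\le(1+O(\sqrt\theta))\vol\bx X$. By Lemma~\ref{lem:chain}, $f(J)$ is $(2+4\eta)$-tight. It remains to choose $\eta\le\varepsilon/4$.
\end{proof}

\section{Evaluation}\label{sec:eval}

\subsection{Comparing to earlier curves}

The first two lines of the table below are taken from~\cite[Table~1]{BH}. Theorem~\ref{thm:exact} improves on the best value listed there for each $d\ge3$. For $d\ge4$ it is also below the lower bound for curves based on $2^d$ subcubes, so it could not have been obtained within that class.

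\begin{center}
\begin{tabular}{l|ccccc}
 & $d=3$ & $4$ & $5$ & $6$ & $d\to\infty$\\\hline
best earlier curve & 2.89 & 3.53 & 3.76 & 3.88 & 4\\
\emph{lower bound for $2^d$ subcubes} & \emph{2.54} & \emph{3.15} & \emph{3.54} & \emph{3.76} & \emph{4}\\
Theorem~\ref{thm:exact} ($M=1$) & 2.88 & 3.1 & 3.1 & 3.1 & 3.1\\
Theorem~\ref{thm:two} ($M\le1+\varepsilon$) & $2+\varepsilon$ & $2+\varepsilon$ & $2+\varepsilon$ & $2+\varepsilon$ & $2+\varepsilon$
\end{tabular}
\end{center}

\subsection{Lower bounds}

The planar lower bound for grids in~\cite{HW} adds up sections that run from one turn of the curve to a later one. The proof below is related, but it finds its sections between two opposite facets of the cube and so needs no grid. The idea of following a curve through the $2^d$ corners of the cube appears in a lower bound on locality by Gotsman and Lindenbaum~\cite{GL}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
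Choose one visiting time for each corner of the cube, and sort the corners by these times. Consecutive corners differ in some coordinate. So some coordinate $i$ changes at least $(2^d-1)/d$ times along this list.

Let $Z_0$ and $Z_1$ be the sets of times at which $f$ is on the facet $x_i=0$ and on the facet $x_i=1$. They are compact and disjoint. Hence $Z_0\cup Z_1$ splits into finitely many non-empty compact sets $V_1,\dots,V_m$, each entirely before the next, that lie alternately in the two sets. By the choice of $i$, we have $m\ge1+(2^d-1)/d\ge2^d/d$.

Let $\alpha_k$ be the area of $f(V_k)$. Since $f$ covers both facets, the $\alpha_k$ with odd $k$ sum to at least 1, and so do those with even $k$. Let $h$ be an odd index with the smallest $\alpha_h$. There are at least $m/2$ odd indices, so
\[
\sum_{k\ne h}\alpha_k\ \ge\ 2-\frac2m\ \ge\ 2-\frac{2d}{2^d}.
\]
Put $J_k=[\min V_k,\min V_{k+1}]$ for $k<h$, and $J_k=[\max V_{k-1},\max V_k]$ for $k>h$. These intervals have disjoint interiors, so they can be completed to a subdivision of $[0,1]$. Each section $f(J_k)$ contains $f(V_k)$ and a point of the opposite facet. Therefore $\vol\bx f(J_k)\ge\alpha_k$, and the theorem follows.
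\end{proof}

\subsection{Questions for further research}

The main question left open is whether Theorem~\ref{thm:two} holds with $M(f)=1$. Our construction uses overlap to fit the rows to a sweep, and, more seriously, to cover the space left empty where a horn narrows to a point. The constants in Theorem~\ref{thm:exact} come from a single subdivision pattern, and we do not expect them to be optimal.

The curves of Theorem~\ref{thm:two} are not defined by finitely many rules, and we have not given an efficient comparison operator for them. How close to 2 can one get with a finite system of rules?

Finally, Corollary~\ref{cor:sharp} leaves a gap of $2d/2^d$. Is the infimum exactly 2 for each $d\ge2$? For $d=2$ this would prove, for curves that fill a square, the conjecture of Haverkort and Van Walderveen~\cite{HW} that ratio 2 cannot be improved in the plane.

\end{document}
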